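\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\hypalg}{\alg_h}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the reflexivity of the hyperbolic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Levene and Power proved that the weak star closed algebra $\hypalg$
  generated by the multiplication and dilation semigroups on $L^2(\R)$
  is reflexive, and that it consists of all operators leaving invariant
  the subspaces $L^2[-a,b]$ and $|x|^{is}H^2(\R)$. We give a short proof
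  which needs no integral kernels and no description of the
  Hilbert-Schmidt operators in $\hypalg$. Once it has been multiplied on
  both sides by an average of dilations, an operator preserving these
  subspaces has Fourier coefficients with respect to conjugation by
  $|x|^{is}$. Each coefficient is an $H^\infty$ function times a member
  of the dilation semigroup, and the uniqueness theorem for Fourier
  transforms finishes the argument.
\end{abstract}

\section{Introduction}

We give a new proof of the theorem of Levene and Power~\cite{LP} on the
\emph{hyperbolic algebra} $\hypalg$. Define unitary groups on $L^2(\R)$
by
\[ M_\lambda f(x)=e^{i\lambda x}f(x),\qquad V_tf(x)=e^{t/2}f(e^tx). \]
Then $\hypalg$ is the smallest weak star closed algebra containing
$M_\lambda$ and $V_t$ for all $\lambda,t\geq0$. Its invariant subspace
lattice $\calL_h=\Lat\hypalg$ was determined by Katavolos and
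Power~\cite{KP2}, and includes the two families
\begin{align*}
  \calL_M&=\{L^2[-a,b]\mid a,b\in[0,\infty]\},\\
  \calL_S&=\{|x|^{is}H^2(\R)\mid s\in\R\}\cup\{0,L^2(\R)\},
\end{align*}
where $H^2(\R)$ is the Hardy space of the upper half-plane. Write
$\Alg\calL$ for the algebra of bounded operators which leave every member
of $\calL$ invariant. The theorem of~\cite{LP} states that
\[ \hypalg=\Alg(\calL_M\cup\calL_S). \]
In particular $\hypalg$ is \emph{reflexive}, meaning that
$\hypalg=\Alg\Lat\hypalg$, and $\calL_h$ is the \emph{reflexive hull}
$\Lat\Alg(\calL_M\cup\calL_S)$ of the two families.

The proof in~\cite{LP} has three stages. A change of variables and an
analysis of almost every radial section place the kernels of the
Hilbert-Schmidt operators in $\Alg(\calL_M\cup\calL_S)$ in a tensor
product of weighted function spaces. Approximation arguments show that
all such kernels give operators in $\hypalg$. Finally, a bounded
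approximate identity of Hilbert-Schmidt operators is constructed. We know
of no other published proof. The same scheme is followed in Levene's
proof, presented in \cite[Section~2]{KaP}, of the reflexivity of the
parabolic algebra of~\cite{KP1}. It is also used for the triple semigroup
algebra~\cite{KaP} and, with another class of integral operators, for the
parabolic algebra on $L^p(\R)$~\cite{Kastis}.

Our proof dispenses with these three stages. It uses the fact that
multiplication by $|x|^{is}$ permutes $\calL_M\cup\calL_S$, and so gives
an action of $\R$ on $\Alg(\calL_M\cup\calL_S)$. One application of
Plancherel's theorem shows that a dense set of operators in this algebra
have Fourier coefficients for the action (Section~\ref{sec:fourier}).
These coefficients are eigenoperators, and eigenoperators are easily seen
to lie in $\hypalg$ (Section~\ref{sec:eigen}). The description of the
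Hilbert-Schmidt operators in $\hypalg$, which was the main tool
in~\cite{LP}, is neither used nor reproved.

Both ideas have a history. For actions of the circle or the torus, where
every operator has a Fourier series, testing reflexivity on Fourier
coefficients is an established method; see Anoussis, Katavolos and
Todorov~\cite{AKT} and Kakariadis~\cite{Kak}. Making an operator
integrable for a dual action by placing it between two convolution
operators is a standard device in the theory of crossed products; see
Haagerup~\cite{Haa}, Landstad~\cite{Lan} and Exel~\cite{Exel1}. The
Fourier coefficients we use are the weak star version of those
in~\cite{Exel1,Exel2}, and a related Fej\'er theorem for crossed products
is due to Crann and Neufang~\cite{CN}. Our contribution is to apply these
ideas to $\hypalg$, and no result from any of these papers is assumed.

Apart from basic Fourier analysis and operator theory we need two
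classical facts about Hardy spaces (see \cite[Chapter~11]{Duren} and
\cite[Chapter~VI]{Koosis}).
\begin{itemize}
\item[(H1)] If $h_1,h_2\in H^2(\R)$ then $\int h_1h_2\,dx=0$.
\item[(H2)] If $w\in L^1(\R)$ and $\int e^{i\lambda x}w(x)\,dx=0$ for all
  $\lambda\geq0$, then $w\in H^1(\R)$, and so $w=h_1h_2$ for some
  $h_1,h_2\in H^2(\R)$.
\end{itemize}

\section{Fourier coefficients in $\Alg(\calL_M\cup\calL_S)$}
\label{sec:fourier}

Let $\B$ denote the weak star closed algebra
$\Alg(\calL_M\cup\calL_S)$. For $s\in\R$ put
\[ U_sf(x)=|x|^{is}f(x),\qquad \gamma_s(X)=U_s^*XU_s. \]
The unitary groups $(U_s)$ and $(V_t)$ are strongly continuous and
satisfy $V_tU_s=e^{ist}U_sV_t$, that is,
\begin{equation}\label{eq:weyl}
  \gamma_s(V_t)=e^{ist}V_t\qquad(s,t\in\R).
\end{equation}
Since $V_tH^2(\R)=H^2(\R)$, it follows that every $V_t$ fixes the members
of $\calL_S$. Also $V_t$ leaves the members of $\calL_M$ invariant for
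$t\geq0$, and $M_\lambda$ leaves those of both families invariant for
$\lambda\geq0$. Hence
\begin{equation}\label{eq:inclusions}
  \hypalg\subseteq\Alg\Lat\hypalg\subseteq\B.
\end{equation}
Each $U_s$ fixes the members of $\calL_M$ and permutes those of
$\calL_S$, so $\gamma_s(\B)=\B$.

Throughout, $\omega$ denotes a weak star continuous linear functional on
the bounded operators on $L^2(\R)$. Thus
\begin{equation}\label{eq:omega}
  \omega(X)=\sum_j\langle Xf_j,g_j\rangle,
  \qquad\text{where}\quad \sum_j\|f_j\|\,\|g_j\|=\|\omega\|.
\end{equation}
The bounded operators form the dual of the space of these functionals. By
the Hahn-Banach theorem, an operator belongs to a weak star closed
subspace if it is annihilated by every $\omega$ which annihilates the
subspace.

For $n\geq1$ define
\[ R_nf=n\int_0^{1/n}V_tf\,dt\qquad(f\in L^2(\R)). \]
The $R_n$ are contractions which converge strongly to $I$. They lie in
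$\B$, since a closed subspace containing $V_tf$ for all $t\geq0$ contains
$R_nf$.

\begin{lemma}\label{lem:integrable}
  Let $T$ be a bounded operator and let $S=R_nTR_n$. For every $\omega$
  the function $s\mapsto\omega(\gamma_s(S))$ is continuous, and
  \[ \int_\R|\omega(\gamma_s(S))|\,ds\leq2\pi n\,\|T\|\,\|\omega\|. \]
\end{lemma}
\begin{proof}
  By~\eqref{eq:weyl} we have
  $U_s^*R_nU_sf=\int_0^{1/n}e^{ist}\,nV_tf\,dt$. Plancherel's theorem,
  applied to each coordinate with respect to an orthonormal basis, gives
  \[ \int_\R\|R_nU_sf\|^2\,ds
     =2\pi\int_0^{1/n}\|nV_tf\|^2\,dt=2\pi n\|f\|^2. \]
  The same holds for $R_n^*$, which is the average of $V_t$ over
  $[-1/n,0]$. The function
  \[ s\mapsto\langle\gamma_s(S)f,g\rangle
     =\langle TR_nU_sf,R_n^*U_sg\rangle \]
  is continuous, and by the Cauchy-Schwarz inequality its $L^1$ norm is
  at most $2\pi n\|T\|\,\|f\|\,\|g\|$. Now sum over the pairs $f_j,g_j$
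  in~\eqref{eq:omega}, noting that the series converges uniformly in~$s$.
\end{proof}

\begin{proposition}\label{prop:coefficients}
  Let $T\in\B$ and $S=R_nTR_n$. For each $t\in\R$ there is an operator
  $S_t\in\B$ such that
  \begin{equation}\label{eq:coefficient}
    \omega(S_t)=\int_\R e^{-ist}\omega(\gamma_s(S))\,ds
    \qquad\text{for every }\omega.
  \end{equation}
  Moreover $\gamma_r(S_t)=e^{irt}S_t$ for all $r\in\R$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:integrable} the integral is a bounded linear function
  of $\omega$, and so defines a bounded operator $S_t$. Every
  $\gamma_s(S)$ lies in $\B$, so the integral vanishes when $\omega$
  annihilates $\B$. Hence $S_t\in\B$. For the last assertion,
  apply~\eqref{eq:coefficient} to $\omega\circ\gamma_r$ to obtain
  \[ \omega(\gamma_r(S_t))
     =\int_\R e^{-ist}\omega(\gamma_{r+s}(S))\,ds
     =e^{irt}\omega(S_t).\qedhere \]
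\end{proof}

\section{Eigenoperators in $\hypalg$}
\label{sec:eigen}

We now show that operators such as $S_t$ belong to $\hypalg$. Write
$M_\varphi$ for multiplication by a function $\varphi\in L^\infty(\R)$.
Recall that $\varphi\mapsto M_\varphi$ is weak star continuous and that
its range is a maximal abelian algebra. Let $\chi_+$ and $\chi_-$ be the
indicator functions of the positive and negative half-lines.

\begin{proposition}\label{prop:eigen}
  Let $X\in\B$ and $t\in\R$, and suppose that $\gamma_s(X)=e^{ist}X$ for
  all $s\in\R$. Then $X\in\hypalg$.
\end{proposition}
\begin{proof}
  By~\eqref{eq:weyl}, the operator $XV_{-t}$ commutes with every $U_s$.
  It also commutes with $M_{\chi_\pm}$, because $X$ and $V_{-t}$ leave
  both $L^2[0,\infty]$ and $L^2[-\infty,0]$ invariant. The functions
  $\chi_\pm(x)|x|^{is}$ have weak star dense span in $L^\infty(\R)$: if
  $w\in L^1(\R)$ annihilates them, then the two integrable functions
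  $u\mapsto e^uw(\pm e^u)$ have zero Fourier transform, so $w=0$. Thus
  $XV_{-t}$ commutes with all multiplication operators, and
  \[ X=M_\varphi V_t\qquad\text{for some }\varphi\in L^\infty(\R). \]

  Suppose that $t<0$. For each $b>0$ we have
  \[ \varphi L^2[-e^{-t}b,e^{-t}b]=XL^2[-b,b]\subseteq L^2[-b,b], \]
  so $\varphi$ vanishes almost everywhere on
  $\{x\mid b<|x|<e^{-t}b\}$. Countably many of these sets cover
  $\R\setminus\{0\}$, and so $X=0$.

  Suppose that $t\geq0$. Then $V_t\in\hypalg$, and it remains to show
  that $M_\varphi\in\hypalg$. We have
  $\varphi H^2(\R)=XH^2(\R)\subseteq H^2(\R)$. If $w\in L^1(\R)$
  annihilates $e^{i\lambda x}$ for all $\lambda\geq0$, then $w=h_1h_2$ as
  in~(H2), and $\int\varphi w\,dx=\int(\varphi h_1)h_2\,dx=0$ by~(H1). So
  $\varphi$ is in the weak star closed span of these exponentials, and
  $M_\varphi\in\hypalg$.
\end{proof}

\section{Reflexivity}

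\begin{theorem}[Levene and Power]\label{thm:main}
  The algebra $\hypalg$ is equal to $\Alg(\calL_M\cup\calL_S)$. In
  particular, it is reflexive.
\end{theorem}
\begin{proof}
  By~\eqref{eq:inclusions} it is enough to show that $\B\subseteq\hypalg$.
  Let $T\in\B$, put $S=R_nTR_n$, and let $\omega$ annihilate $\hypalg$.
  Propositions~\ref{prop:coefficients} and~\ref{prop:eigen} show that
  $S_t\in\hypalg$ for every $t$. By~\eqref{eq:coefficient}, the continuous
  integrable function $s\mapsto\omega(\gamma_s(S))$ therefore has zero
  Fourier transform, and so vanishes identically. Its value at $s=0$ is
  $\omega(S)$. Hence $R_nTR_n\in\hypalg$ for all $n$. This bounded
  sequence converges to $T$ strongly, and so in the weak star topology.
  Thus $T\in\hypalg$.
\end{proof}

The two statements about reflexive hulls in~\cite{LP} follow at once. The
second concerns the family
\[ \calL_V=\{(\chi_++\theta\chi_-)|x|^{is}H^2(\R)\mid
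   |\theta|=1,\ s\in\R\}\cup\{0,L^2(\R)\}. \]

\begin{corollary}
  Both $\calL_M\cup\calL_S$ and $\calL_M\cup\calL_V$ have reflexive hull
  $\calL_h$.
\end{corollary}
\begin{proof}
  Multiplication by $\chi_++\theta\chi_-$ commutes with the generators of
  $\hypalg$, so $\calL_S\subseteq\calL_V\subseteq\calL_h$. If $\calL$ is
  either of the two unions, then
  $\hypalg\subseteq\Alg\calL\subseteq\B=\hypalg$, and so
  $\Lat\Alg\calL=\calL_h$.
\end{proof}

\begin{remark}
  The argument also proves the theorem of Katavolos and Power~\cite{KP1}
  on the parabolic algebra $\alg_p$, the weak star closed algebra
  generated by $M_\lambda$ and the translations $D_tf(x)=f(x-t)$ for
  $\lambda,t\geq0$. Replace $V_t$ by $D_t$, $U_s$ by $M_{-s}$, and $\B$ by
  the algebra of operators leaving invariant $e^{i\lambda x}H^2(\R)$ and
  $L^2[b,\infty]$ for all real $\lambda$ and $b$.
  Relation~\eqref{eq:weyl} still holds and $M_{-s}$ permutes these
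  subspaces, so Lemma~\ref{lem:integrable} and
  Proposition~\ref{prop:coefficients} are unchanged. In
  Proposition~\ref{prop:eigen}, $XD_{-t}$ commutes with every $M_s$, so
  $X=M_\varphi D_t$, and $\varphi H^2(\R)\subseteq H^2(\R)$ as before. If
  $t<0$ then $\varphi$ vanishes almost everywhere on each interval
  $(b+t,b)$, so $X=0$. The proof of Theorem~\ref{thm:main} now gives
  $\alg_p=\B$.
\end{remark}

\end{document}
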